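\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\Cx{{\mathbb C}}
\def\Rl{{\mathbb R}}
\def\Ir{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\norm#1{\Vert #1\Vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Connes embeddability and a single Bell inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one Bell inequality detects every counterexample to Connes' embedding problem and to Kirchberg's QWEP conjecture. Specifically, we construct a one-parameter family of bipartite Bell inequalities with a fixed finite number of binary measurements. For a suitable value of the parameter, the inequality holds for all tensor product correlations, and a C*-algebra, assisted by finite dimensional ancillas, can violate it if and only if it is not QWEP. In particular, Connes embeddability is equivalent to one polynomial trace inequality, imposed on all matrix levels. More generally, any family of Bell inequalities, of arbitrary sizes, holds for exactly the same algebras as a single member of our family. For QWEP the parameter can be computed from the halting problem, and this is optimal.
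\end{abstract}

\section{Introduction}

Two separated laboratories can be described in Quantum Mechanics either by the two factors of a tensor product or by two commuting algebras on one Hilbert space. Tsirelson's problem asks whether a Bell experiment can tell these descriptions apart. Junge, Navascu\'es, Palazuelos, P\'erez-Garc\'ia, Scholz and Werner \cite{JNPPSW}, and independently Fritz \cite{Fritz}, related it to Connes' question of whether all separable II$_1$ factors embed into the ultrapower $R^\omega$ of the hyperfinite one, and thus to Kirchberg's QWEP conjecture \cite{Kirchberg}. Ozawa \cite{Ozawa13} completed the equivalence. As pointed out in \cite{JNPPSW}, a suitable Bell inequality could therefore refute the tensor product description in the laboratory.

All these problems are now known to have a negative answer, by the theorem MIP$^*$=RE of Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP}. The recent construction of non-hyperlinear groups \cite{ALT} has been followed by explicit trace inequalities \cite{WZ} and explicit games \cite{GYZ} which witness the failure. Each of these inequalities is violated by \emph{some} algebra, which is constructed for that purpose.

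An experimenter, however, does not get to choose the algebra. If her laboratory is described by an unknown algebra which is not QWEP, the equivalences above only suggest that she should work through infinitely many inequalities, with ever more settings. The same situation occurs in operator algebras, where embeddability into $R^\omega$ is an infinite list of trace inequalities. Goldbring and Hart \cite[Section 5]{GH} asked whether embeddability follows from a ``reasonable'' set of axioms, and proved that no effectively enumerable set will do. This suggests that no finite test can detect all counterexamples.

In this paper, we show that one inequality does. We say that an algebra \emph{satisfies} a Bell inequality if the inequality holds whenever Alice measures in that algebra, enlarged by a finite dimensional ancilla, and Bob measures in the commutant.

\begin{thm}\label{FirstTheorem}
There is a Bell inequality, with fewer than $3000$ binary measurements per party, which is satisfied by a unital C*-algebra if and only if that algebra is QWEP. In particular, a separable II$_1$ factor satisfies it if and only if it embeds into $R^\omega$.

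Furthermore, for every family of Bell inequalities, of arbitrary sizes, there is a single inequality in this same scenario which is satisfied by exactly the same algebras.
\end{thm}

All these inequalities belong to one family $I_\theta\le 0$, whose coefficients are rational polynomials of degree at most two in a real number $\theta$. There is no conflict with \cite{GH}, because the $\theta$ which corresponds to QWEP is not computable. We will see that it has exactly the complexity of the halting problem, and that no inequality with the same property can be simpler.

Let us mention the closest earlier results. Fu, Miller and Slofstra \cite{FMS}, building on Slofstra's embedding theorem \cite{Slofstra}, proved that membership in a quantum correlation set of fixed size is undecidable. There, too, unbounded information is carried by the numerical data of a fixed scenario. Kavruk \cite{Kavruk} and Harris \cite{Harris} found fixed finite dimensional operator systems which detect nuclearity. These detectors involve infinitely many inequalities, with matrix coefficients of all sizes. Our proof stores an infinite program in the digits of $\theta$, an idea familiar from analog computation \cite{SS}. Reading a late digit is exponentially unstable, and the tests in the program have no common robustness. The main work is to obtain nevertheless one estimate which is linear in the observed probabilities. Theorem \ref{FirstTheorem} does not depend on MIP$^*$=RE.

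The paper is organized as follows. In Sections \ref{SecTsir} and \ref{SecQWEP} we formulate the two problems for an individual algebra. In Section \ref{SecProg} we define the functionals $I_\theta$, and in Section \ref{SecMain} we prove Theorem \ref{FirstTheorem} and determine the complexity of the parameter. The proof also yields a result of independent interest, namely an explicit trace inequality in fourteen variables which characterizes embeddability (Corollary \ref{trace}).

\section{Tsirelson's problem for a given algebra}\label{SecTsir}

All C*-algebras and representations are unital. A \emph{tracial algebra} is a von Neumann algebra with a faithful normal tracial state $\tau$. We also write $\tau$ for the normalized trace on its matrix amplifications and on its nonzero corners.

A \emph{behavior} with $N$ settings and $K$ outcomes is a family of probabilities $P(\alpha,\beta|k,l)$, where $k,l\le N$ and $\alpha,\beta\le K$. A \emph{Bell inequality} is a condition $I(P)\le0$, where $I$ is a real linear functional. Constant terms can be absorbed in $I$, since probabilities add up to one.

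\begin{defn}
For a C*-algebra $\cA$, let $Q_\cA(N,K)$ be the closure of the set of behaviors
\begin{equation}\label{model}
P(\alpha,\beta|k,l)=\langle\psi,\pi(A^k_\alpha)B^l_\beta\,\psi\rangle .
\end{equation}
Here $d$ is arbitrary, $\pi$ is a representation of $M_d(\cA)$, $\psi$ is a unit vector, the $(A^k_\alpha)_\alpha$ are POVMs in $M_d(\cA)$, and the $(B^l_\beta)_\beta$ are POVMs in $\pi(M_d(\cA))'$. We say that $\cA$ satisfies a Bell inequality if it holds on $Q_\cA(N,K)$, and that $\cA$ violates it otherwise.
\end{defn}

When we omit $(N,K)$, a statement is meant for all $N$ and $K$. Note that $Q_\Cx=\overline Q$ is the closure of the tensor set of quantum correlations \cite{SW}, and that the union of all the $Q_\cA$ is the commutative set. Thus Tsirelson's problem for $\cA$ asks whether $Q_\cA=\overline Q$.

By the Radon--Nikodym theorem for the GNS construction, \eqref{model} can also be written as $P(\alpha,\beta|k,l)=\sigma^l_\beta(A^k_\alpha)$, where the $\sigma^l_\beta$ are arbitrary positive functionals on $M_d(\cA)$ such that $\sum_\beta\sigma^l_\beta$ is a state independent of $l$. We collect some standard consequences.

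\begin{lem}\label{transfer}
\begin{enumerate}
\item If the identity of $\cB$ factors through $\cA$ by unital completely positive maps, then $Q_\cB\subset Q_\cA$. This applies to nonzero corners of $\cA$, and $Q_{M_d(\cA)}=Q_\cA\supset\overline Q$.
\item For a von Neumann algebra $\cM$, normal functionals $\sigma^l_\beta$ give a dense subset of $Q_\cM$.
\item If the projections $e_j\in\cM$ increase to $1$, then $\bigcup_jQ_{e_j\cM e_j}$ is dense in $Q_\cM$.
\item $Q_{\cA^{**}}=Q_\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
For 1, push the POVMs forward with the first map and pull the functionals back with the second.

For 2, approximate $(\sigma^l_\beta)$ in the weak* topology by tuples $(\tilde\sigma^l_\beta)$ of normal positive functionals. The differences $\Delta_l=\sum_\beta(\tilde\sigma^1_\beta-\tilde\sigma^l_\beta)$ tend to zero weakly in the predual. After passing to convex combinations, they do so in norm. Now add $\Delta_l+\sum_{l'}|\Delta_{l'}|$ to $\tilde\sigma^l_1$ and normalize.

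Part 3 follows from 1 and 2 by compressing the POVMs, restricting the functionals and normalizing.

For 4, in view of 2, we only need that the POVMs of $M_d(\cA)$ are strongly dense in those of its bidual. Kaplansky's theorem approximates the column $(A_\alpha^{1/2})_\alpha$ *-strongly by contractive columns $(X_\alpha)_\alpha$ over $M_d(\cA)$. Take the effects $X_\alpha^*X_\alpha$, and add $1-\sum_\alpha X_\alpha^*X_\alpha$ to the first one.
\end{proof}

If $\cM$ is tracial, part 2 and the standard form show that the behaviors
\begin{equation}\label{tracialform}
P(\alpha,\beta|k,l)=\tau(\xi^*A^k_\alpha\,\xi\,B^l_\beta)
\end{equation}
form a dense subset of $Q_\cM$. Here $\xi\in M_d(\cM)$ has $\norm{\xi}_2=1$, and both families of POVMs lie in $M_d(\cM)$.

\section{Connes' embedding problem for a given algebra}\label{SecQWEP}

A C*-algebra is QWEP if it is a quotient of a C*-algebra with the weak expectation property. We call a tracial algebra \emph{embeddable} if all its finitely generated von Neumann subalgebras have trace preserving embeddings into $R^\omega$. For a separable algebra this is the usual notion. We will use the following results of Kirchberg \cite{Kirchberg}; see also \cite[Sections 4 and 6]{Ozawa04}.

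\begin{itemize}
\item[(K1)] $\cA$ is QWEP if and only if $\cA^{**}$ is. The property passes to corners, to ranges of conditional expectations, from $\cM$ to $\cM\bar\otimes B(\cH)$, and to weak* closures of increasing unions of (possibly non-unital) subalgebras.
\item[(K2)] A tracial algebra is QWEP if and only if it is embeddable.
\item[(K3)] Let $\tau$ be a tracial state on a separable C*-algebra $\cU$. If $X\otimes Y^{op}\mapsto\tau(XY)$ is continuous on $\cU\otimes_{min}\cU^{op}$, then the von Neumann algebra generated in the GNS representation of $\tau$ is embeddable.
\end{itemize}

The usual reduction to finite algebras works simultaneously for both problems.

\begin{lem}\label{reduction}
For every C*-algebra $\cA$ there is a family of tracial algebras $\cM_j$ such that $\bigcup_jQ_{\cM_j}$ is a dense subset of $Q_\cA$, and $\cA$ is QWEP if and only if all the $\cM_j$ are embeddable.
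\end{lem}

\begin{proof}
Let $\cM=\cA^{**}$, and let $\cN$ be its crossed product by a modular group, which is semifinite. Then $\cM$ is the fixed point algebra of the dual action on $\cN$, and $\cN$ is the fixed point algebra of an action of $\Rl$ on $\cM\bar\otimes B(L_2(\Rl))$ \cite[Chapters X and XII]{Takesaki}. An invariant mean on $\Rl$ gives conditional expectations for both inclusions. By Lemma \ref{transfer},
\[
Q_\cA=Q_\cM\subset Q_\cN\subset Q_{\cM\bar\otimes B(L_2(\Rl))}=Q_\cM .
\]
Take $\cM_j=e_j\cN e_j$, where the $e_j$ are projections of finite trace increasing to $1$. The first claim follows from Lemma \ref{transfer}, and the second from (K1) and (K2).
\end{proof}

Tracial algebras also arise as limits of models in which Bob can imitate Alice's operators.

\begin{lem}\label{limit}
For $j\in\mathbb N$, let $\pi_j$ be a representation of $M_{d_j}(\cA_j)$ and let $\psi_j$ be a unit vector. For $i\le n$, let $a_{j,i}$ be selfadjoint contractions in the range of $\pi_j$, and $a'_{j,i}$ selfadjoint contractions in its commutant, with $\norm{(a_{j,i}-a'_{j,i})\psi_j}\to0$. Then there is a tracial algebra $\cN$, generated by selfadjoint contractions $a_1,\dots,a_n$, such that along a subsequence
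\[
\tau(f(a_1,\dots,a_n))=\lim_j\,\langle\psi_j,f(a_{j,1},\dots,a_{j,n})\psi_j\rangle
\]
for all polynomials $f$. Moreover, $Q_\cN$ lies in the closure of $\bigcup_jQ_{\cA_j}$. If $\cA_j=\Cx$ for all $j$, then $\cN$ is embeddable.
\end{lem}

\begin{proof}
Let $\cU$ be the universal C*-algebra of $n$ selfadjoint contractions. Let $\phi_j$ and $\phi'_j$ be its representations given by the $a_{j,i}$ and the $a'_{j,i}$. Since selfadjoint contractions lift, $\phi_j$ factors through $\pi_j$. Reversing words defines an anti-automorphism $X\mapsto X^t$ of $\cU$. By induction on the length of a word, and then by density,
\begin{equation}\label{mirror}
\norm{(\phi_j(X)-\phi_j'(X^t))\psi_j}\to0\qquad(X\in\cU).
\end{equation}
Let $\tau$ be the limit of a subsequence of the states $\langle\psi_j,\phi_j(\cdot)\psi_j\rangle$. By \eqref{mirror}, both $\tau(XY)$ and $\tau(YX)$ are the limit of $\langle\psi_j,\phi_j(X)\phi'_j(Y^t)\psi_j\rangle$. So $\tau$ is a trace, and we let $\cN$ be the associated von Neumann algebra. If $\cA_j=\Cx$, then $\phi_j$ has finite dimensional range, so the last expression is a state on $\cU\otimes_{min}\cU^{op}$, and (K3) applies.

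It remains to approximate the behaviors \eqref{tracialform} of $\cN$. By Kaplansky's theorem, as above, we may assume that $\xi$ and the POVMs come from $M_d(\cU)$. Let $\Psi_j$ be the tensor product of $\psi_j$ with the maximally entangled vector in $\Cx^d\otimes\Cx^d$. Amplify $\phi_j$ with the first copy of $\Cx^d$ and $\phi'_j$ with the second, and extend $X\mapsto X^t$ by transposition. Then \eqref{mirror} holds for $\Psi_j$ and $X\in M_d(\cU)$. Hence the POVMs $\phi_j(A^k_\alpha)$ and $\phi'_j((B^l_\beta)^t)$, with the normalization of $\phi_j(\xi)\Psi_j$, give behaviors in $Q_{\cA_j}$ which converge to \eqref{tracialform}.
\end{proof}

\section{Programs and Bell functionals}\label{SecProg}

We begin with the elementary tests that our inequality will perform. Let $r\in\Ir\langle a,b\rangle$ be a polynomial in two noncommuting variables. A \emph{zero} of $r$ in an algebra is a pair of selfadjoint contractions with $r(a,b)=0$.

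\begin{defn}
A class $\cK$ of C*-algebras excludes $r$ with constant $C$ if
\begin{equation}\label{excl}
\norm{\eta}\le C\big(\norm{r(a,b)\eta}+\norm{(a-a')\eta}+\norm{(b-b')\eta}\big)
\end{equation}
whenever $\cA\in\cK$, $\pi$ is a representation of some $M_d(\cA)$, $a,b$ are selfadjoint contractions in its range, $a',b'$ are selfadjoint contractions in its commutant, and $\eta$ is a vector. We say that $\cK$ excludes $r$ if this holds for some $C$.
\end{defn}

If $\cK$ does not exclude $r$, then Lemma \ref{limit} produces, from algebras $\cA_j\in\cK$, a tracial algebra in which $r$ has a zero.

Next, we encode polynomials as strings of digits. We let the digits $\pm1,\pm2$ act on pairs $(\mu,\nu)$ of polynomials by
\[
2:(\mu,\nu)\mapsto(a\mu,\nu),\qquad -2:(\mu,\nu)\mapsto(b\mu,\nu),\qquad \pm1:(\mu,\nu)\mapsto(1,\nu\pm\mu).
\]
A finite string of such digits is read from right to left, starting from $(0,0)$, and it \emph{computes} the final value of $\nu$. Every $r\in\Ir\langle a,b\rangle$ is computed by some string. Indeed, a first digit $1$ sets $\mu=1$, and then we spell each word of $r$ and add or subtract it, as often as needed. For instance, $(1,1)$ computes $r=1$.

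A \emph{program} is a sequence $t_1,t_2,\dots$ in $\{-2,\dots,2\}$ with infinitely many zeros. If $n<n'$ are the positions of two consecutive zeros, we call $(n,n')$ a \emph{block}. It computes the polynomial given by $(t_{n+1},\dots,t_{n'-1})$.

\begin{defn}
A program is adapted to $\cK$ if every polynomial excluded by $\cK$ is computed by some block, and every block $(n,n')$ satisfies $n\ge3$ and $n'\le2n$ and computes a polynomial which $\cK$ excludes with constant $n$.
\end{defn}

Adapted programs exist for every $\cK$. Start with $1,1,0$, and go through the countably many excluded polynomials. Before writing the string of the next one, followed by a zero, append copies of $1,1,0$ until the current position exceeds both its constant and the length of its string. This padding is allowed, because $r=1$ is excluded with constant $1$.

To a program we associate the numbers
\begin{equation}\label{theta}
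\theta_n=3\sum_{j\ge1}t_{n+j}7^{-j}\in[-1,1],\qquad\text{so that}\qquad \theta_n=7\theta_{n-1}-3t_n .
\end{equation}
We call $\theta=\theta_0$ its \emph{parameter}. The program will be executed by the following $25$ relations in the $14$ variables $a,b,c,m,p,w,x,y,z,s_{-2},\dots,s_2$, where $\rho=10^{-5}$:
\begin{align}
xp&=\theta p, \tag{R1}\\
xs_i&=s_i(7x-3i)\qquad(-2\le i\le2), \tag{R2}\\
av&=va,\quad bv=vb\qquad(v\in\{c,p,s_{-2},\dots,s_2\}), \tag{R3}\\
c&=\textstyle\sum_{i\ne0}cs_i+zs_0, \tag{R4}\\
m&=ams_2+bms_{-2}+c(s_1+s_{-1}), \tag{R5}\\
y&=\textstyle\sum_{i\ne0}ys_i+m(s_1-s_{-1}), \tag{R6}\\
ys_0&=0, \tag{R7}\\
w&=\rho\big(\textstyle\sum_iws_i+cs_0\big). \tag{R8}
\end{align}
We write $R_1,\dots,R_{25}$ for the differences of the two sides. None of them has a constant term. Informally, $x$ holds the unread part of the program and $s_i$ reads the digit $i$. The variables $c$, $m$, $y$ hold a vector $\eta$ and the vectors $\mu\eta$, $\nu\eta$. Relation (R7) demands that $r\eta=0$, and $w$ carries a damped copy of $\eta$ back to the start $p$.

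Finally, we turn these relations into linear relations between projections, which a Bell experiment can test. Consider the free group with generators $u_a,u_b$, and two generators $u_v,\tilde u_v$ for each of the other twelve variables $v$. Substitute
\begin{equation}\label{subst}
a=\tfrac12(u_a+u_a^{-1}),\qquad b=\tfrac12(u_b+u_b^{-1}),\qquad v=\tfrac12(u_v+\tilde u_v).
\end{equation}
We call the $28$ group elements on the right hand sides \emph{letters}. Each $R\in\{R_1,\dots,R_{25},wp\}$ becomes a real linear combination $\sum_g\lambda_g(R)\,g$. Let $W$ consist of the words that occur and their initial segments, including $1$. Counting initial segments, there are $60$ monomials of degree two and $2$ of degree three, so $|W|=1+28+240+16=285$. Let $W_2\subset W\times W$ consist of the pairs $(g,1)$ and $(1,g)$, and of the pairs $(g,h)$ such that $h$ is a letter and $gh\in W$. The latter are oriented edges of a tree, so $|W_2|\le4|W|$.

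Each party has one binary measurement for each of the symbols
\[
E_1,E_2,E_3,\qquad F^{ij}_g,\ G^{ij}_g\quad(g\in W,\ 1\le i<j\le3),\qquad T_{g,h}\quad((g,h)\in W_2).
\]
Their number is $N_0\le3+10|W|<3000$. We also list them as $\Pi_1,\dots,\Pi_{N_0}$. They stand for Alice's effects of the first outcome, and primes denote Bob's effects. Put
\[
H^{ij}_g=2F^{ij}_g-E_i-E_j,\qquad L_R=\sum_g\lambda_g(R)H^{12}_g,
\]
and let $\cL_\theta$ be the following list of affine forms in the $\Pi_k$:
\begin{gather*}
E_1+E_2+E_3-1,\qquad 5G^{ij}_g-E_i-4E_j-2H^{ij}_g,\\
3T_{g,h}-1-H^{12}_g-H^{23}_h-H^{13}_{gh},\qquad L_{R_1},\ \dots,\ L_{R_{25}}.
\end{gather*}
For an affine form $L=\lambda_0+\sum_k\lambda_k\Pi_k$, let $L'$ be the same form in Bob's effects, and let $|L|^2=\sum_{k\ge1}\lambda_k^2$. The number $\langle LL'\rangle=\langle\psi,LL'\psi\rangle$ is a linear function of the behavior, and so is $S=\sum_k\sum_{\alpha\ne\beta}P(\alpha,\beta|k,k)$. We define
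\begin{equation}\label{Bell}
D_\theta=S+\sum_{L\in\cL_\theta}\big(2\langle LL'\rangle+|L|^2S\big),\qquad
I_\theta=\langle L_{wp}L_{wp}'\rangle-\Lambda D_\theta .
\end{equation}
Here $\Lambda$ is an absolute integer constant, which is fixed in the proof of Proposition \ref{key}.

\section{Connes embeddability is one Bell inequality}\label{SecMain}

We can now state the precise form of Theorem \ref{FirstTheorem}. We fix the parameter $\theta_*$ of a program adapted to the class $\{\Cx\}$.

\begin{thm}\label{QWEP}
For a C*-algebra $\cA$, the following are equivalent.
\begin{enumerate}
\item $\cA$ is QWEP.
\item $Q_\cA(N,K)=\overline Q(N,K)$ for all $N,K$.
\item $\cA$ satisfies the Bell inequality $I_{\theta_*}\le0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{general}
For every family $\cS$ of Bell inequalities there is $\theta\in[-1,1]$ such that a C*-algebra satisfies all members of $\cS$ if and only if it satisfies $I_\theta\le0$.
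\end{thm}

The equivalence of 1 and 2 is the form which the results of \cite{JNPPSW,Fritz,Ozawa13} take for an individual algebra, and we claim no novelty for it. The new condition is 3. Theorem \ref{general} shows that the tensor product model plays no special role.

\begin{cor}
For every C*-algebra $\cB$ there is $\theta$ such that a C*-algebra $\cA$ satisfies $I_\theta\le0$ if and only if $Q_\cA(N,K)\subset Q_\cB(N,K)$ for all $N,K$.
\end{cor}

\begin{proof}
The sets $Q_\cB(N,K)$ are closed, and block diagonal models show that they are convex. Apply Theorem \ref{general} to all Bell inequalities satisfied by $\cB$.
\end{proof}

The central step in the proof of both theorems is the following estimate. Note that its constant depends neither on the class nor on the program.

\begin{lem}\label{sound}
Let $\theta$ be the parameter of a program adapted to $\cK$. Let $\cA\in\cK$, let $\pi$ be a representation of $M_d(\cA)$, and let $\psi$ be a unit vector. Assign contractions in the range of $\pi$ to the $14$ variables. Suppose that for each variable $v$ there is a contraction $v'$ in the commutant with $\norm{(v-v')\psi}\le\delta$, that $a,b,a',b'$ are selfadjoint, and that $\norm{R_j\psi}\le\delta$ for all $j$. Then
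\[
\norm{wp\,\psi}\le1001\,\delta .
\]
\end{lem}

\begin{proof}
Put $\xi_0=p\psi$ and $\xi_n=s_{t_n}\xi_{n-1}$. The vector $\xi_n$ is within $(n+1)\delta$ of $p's'_{t_1}\cdots s'_{t_n}\psi$. Since $\norm{R_j}\le14$, it follows that
\begin{equation}\label{relerr}
\norm{R_j\xi_n}\le15(n+1)\delta .
\end{equation}

First, we show that the digits are read correctly. We claim that
\begin{equation}\label{digits}
\norm{(x-\theta_n)\xi_n}\le5\cdot10^n\delta,\qquad \norm{s_i\xi_{n-1}}\le5\cdot10^n\delta\quad(n\ge1,\ i\ne t_n).
\end{equation}
For $n=0$ this follows from (R1). If it holds for $n-1$, then (R2) and \eqref{relerr} give, for every $i$,
\[
\norm{(x-7\theta_{n-1}+3i)s_i\xi_{n-1}}\le15n\delta+7\norm{(x-\theta_{n-1})\xi_{n-1}}\le5\cdot10^n\delta .
\]
For $i=t_n$ this is the first estimate. For $i\neq t_n$, the number $7\theta_{n-1}-3i=\theta_n+3(t_n-i)$ has modulus at least $2$. As $\norm{x}\le1$, the second estimate follows.

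Write $c_n=c\xi_n$, and similarly $m_n,y_n,w_n$. Apply (R4)--(R8) to $\xi_{n-1}$ and discard the terms which end in some $s_i$ with $i\ne t_n$. There are at most six of them in each relation. By \eqref{relerr} and \eqref{digits}, the following hold up to an error of norm at most $\varepsilon_n=10^{n+2}\delta$:
\[
\begin{array}{llll}
t_n=2: & c_{n-1}\approx c_n, & m_{n-1}\approx am_n, & y_{n-1}\approx y_n,\\
t_n=-2: & c_{n-1}\approx c_n, & m_{n-1}\approx bm_n, & y_{n-1}\approx y_n,\\
t_n=\pm1: & c_{n-1}\approx c_n, & m_{n-1}\approx c_n, & y_{n-1}\approx y_n\pm m_n,\\
t_n=0: & & m_{n-1}\approx0, & y_{n-1}\approx0,\quad y_n\approx0 .
\end{array}
\]
With the same error, $w_{n-1}\approx\rho w_n$ if $t_n\ne0$, and $w_{n-1}\approx\rho(w_n+c_n)$ if $t_n=0$.

Now fix a block $(n,n')$, computing $r$. Put $\ell=n'-n\le n$, $\varepsilon=\varepsilon_{n'}$ and $\eta=c_n$. Let $(\mu_{n'-1},\nu_{n'-1})=(0,0)$, and for $n<j<n'$ let $(\mu_{j-1},\nu_{j-1})$ be the image of $(\mu_j,\nu_j)$ under the digit $t_j$. Thus $\nu_n=r$. For $n\le j<n'$, the three columns of the table give in turn
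\[
\norm{c_j-\eta}\le(\ell-1)\varepsilon,\qquad \norm{m_j-\mu_j(a,b)\eta}\le2\ell\varepsilon,\qquad \norm{y_j-\nu_j(a,b)\eta}\le3\ell^2\varepsilon .
\]
Indeed, as $j$ decreases, the second error is at most $\ell\varepsilon$ at the start and after each digit $\pm1$, and each digit $\pm2$ increases it by at most $\varepsilon$. The third error is at most $\varepsilon$ at the start and grows by at most $3\ell\varepsilon$ in each step. Since $\norm{y_n}\le\varepsilon$, we obtain $\norm{r(a,b)\eta}\le4\ell^2\varepsilon$.

Next, move $a$ through the $n+2$ operators in $\eta=cs_{t_n}\cdots s_{t_1}p\psi$, using (R3) and \eqref{relerr}, and replace $a\psi$ by $a'\psi$. This gives
\[
\norm{(a-a')\eta}\le15(n+1)(n+2)\delta+\delta\le\varepsilon,
\]
and the same holds for $b$. But $\cK$ excludes $r$ with constant $n$. As $n\ge3$ and $n'\le2n$, we conclude that
\[
\norm{c_n}\le n(4n^2+2)\,10^{2n+2}\delta\le10^{4n}\delta\qquad\text{whenever }t_n=0 .
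\]

Therefore $\norm{w_{n-1}}\le\rho\norm{w_n}+(\rho\,10^{4n}+10^{n+2})\delta$ for all $n\ge1$. We iterate this, using $\norm{w_n}\le1$ and $\rho=10^{-5}$, and find
\[
\norm{wp\,\psi}=\norm{w_0}\le\delta\sum_{n\ge1}\big(10^{-n}+10^{7-4n}\big)\le1001\,\delta .\qedhere
\]
\end{proof}

In the other direction, it is enough to pass the test of one block.

\begin{lem}\label{complete}
Let $\theta$ be the parameter of a program, and suppose that the polynomial $r$ computed by a block $(n,n')$ has a zero in a tracial algebra $\cN$. Then (R1)--(R8) have a solution by contractions in $M_{n'+1}(\cN)$, with $a,b$ selfadjoint and $wp\ne0$.
\end{lem}

\begin{proof}
Let $e_{ij}$, $0\le i,j\le n'$, be the matrix units, and let the zero $(a,b)$ act diagonally. With $\mu_j,\nu_j$ as in the previous proof, put
\begin{gather*}
p=e_{00},\qquad x=\sum_{j=0}^{n'}\theta_je_{jj},\qquad s_i=\sum_{1\le j\le n',\ t_j=i}e_{j,j-1},\qquad z=\lambda e_{0n'},\\
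c=\lambda\sum_{j=n}^{n'-1}e_{0j},\qquad m=\lambda\sum_{j=n}^{n'-1}\mu_j(a,b)e_{0j},\qquad y=\lambda\sum_{j=n}^{n'-1}\nu_j(a,b)e_{0j},\\
w=\lambda\sum_{j=0}^{n-1}\rho^{\,n-j}e_{0j}.
\end{gather*}
These are contractions if $\lambda>0$ is small. Relations (R1) and (R2) follow from \eqref{theta}, and (R3) holds because $c,p,s_i$ are scalar matrices. Right multiplication by $s_i$ moves column $j$ to column $j-1$ if $t_j=i$, and deletes it otherwise. Comparing columns, we get (R4) and (R8) from $t_n=t_{n'}=0$, and (R5) and (R6) from the recursion for $(\mu_j,\nu_j)$. Finally, $ys_0=\lambda\,r(a,b)e_{0,n-1}=0$ and $wp=\lambda\rho^ne_{00}\neq0$.
\end{proof}

We now transfer both lemmas to the Bell functional. Multiplication is encoded by projections in $3\times3$ matrices, as in von Neumann's coordinatization of lattices. The handling of errors by moving operators to Bob's side is standard in self-testing; see for example \cite{MSZ}.

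\begin{prop}\label{key}
There is an integer $\Lambda$ such that the following holds whenever $\theta$ is the parameter of a program adapted to a class $\cK$.
\begin{enumerate}
\item Every $\cA\in\cK$ satisfies $I_\theta\le0$.
\item If a polynomial excluded by $\cK$ has a zero in a tracial algebra $\cN$, then $\cN$ violates $I_\theta\le0$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with 2. Take the solution of Lemma \ref{complete} in $\cN_1=M_{n'+1}(\cN)$. In a finite von Neumann algebra every contraction is the average of two unitaries, and a selfadjoint one is the real part of a unitary. Hence there is a representation $g\mapsto U_g\in\cN_1$ of the free group for which \eqref{subst} holds. In $M_3(\cN_1)$ put
\[
E_i=e_{ii},\qquad H^{ij}_g=e_{ij}\otimes U_g+e_{ji}\otimes U_g^* .
\]
Then
\begin{gather*}
F^{ij}_g=\tfrac12(E_i+E_j+H^{ij}_g),\qquad G^{ij}_g=\tfrac15(E_i+4E_j+2H^{ij}_g),\\
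T_{g,h}=\tfrac13(1+H^{12}_g+H^{23}_h+H^{13}_{gh})
\end{gather*}
are projections, and all forms in $\cL_\theta$ vanish on them. Let Alice multiply by these projections from the left, and Bob from the right, on $L_2(M_3(\cN_1))$ with $\psi=1$. Then $S=0$ and $\langle LL'\rangle=\tau(L^2)$. So $D_\theta=0$ and $I_\theta=\frac23\norm{wp}_2^2>0$.

For 1, we first work algebraically. Treat $\theta$ as a central indeterminate, and let $\mathcal I$ be the ideal of $\Rl[\theta]\langle\Pi_1,\dots,\Pi_{N_0}\rangle$ generated by $\cL_\theta$ and the $\Pi_k^2-\Pi_k$. It is invariant under the involution which reverses words. We compute modulo $\mathcal I$.

Since $E_i+E_j$ is idempotent for $i\ne j$, the $E_i$ are mutually orthogonal. Fix $H=H^{ij}_g$, put $E=E_i+E_j$, and write $\{\cdot,\cdot\}$ for the anticommutator. That $F^{ij}_g$ and $G^{ij}_g$ are idempotent means
\[
H^2+\{E,H\}-2H=E,\qquad 4H^2+2\{E_i+4E_j,H\}-10H=4E .
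\]
Eliminating $H^2$ gives $\{2E_j-E_i,H\}=H$, so only the $(i,j)$ and $(j,i)$ blocks of $H$ can be nonzero. Thus $H^2=E$ and $H=U^{ij}_g+(U^{ij}_g)^*$, where $U^{ij}_g=E_iHE_j$ is a partial isometry from $E_j$ onto $E_i$. The $(1,3)$ block of $T_{g,h}^2=T_{g,h}$ now reads
\[
U^{12}_gU^{23}_h=U^{13}_{gh}\qquad((g,h)\in W_2).
\]
Consider the polynomials
\[
V_g=E_1(2F^{12}_g-1)E_2(2F^{12}_1-1)E_1 .
\]
Modulo $\mathcal I$, $V_g=U^{12}_g(U^{12}_1)^*$ is a unitary of the corner defined by $E_1$, and $V_1=E_1$. The pairs $(1,1)$ and $(g,1)$ give $V_gU^{13}_1=U^{13}_g$. For $(g,h)\in W_2$, the pair $(1,h)$ then gives
\[
V_gV_hU^{13}_1=V_gU^{12}_1U^{23}_h=U^{12}_gU^{23}_h=V_{gh}U^{13}_1,
\]
and hence $V_gV_h=V_{gh}$. In particular, $V_{u_a^{-1}}=V_{u_a}^*$, and likewise for $u_b$. Define
\[
\hat a=\tfrac12(V_{u_a}+V_{u_a}^*),\qquad \hat b=\tfrac12(V_{u_b}+V_{u_b}^*),\qquad \hat v=\tfrac12(V_{u_v}+V_{\tilde u_v}),
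\]
and let $\hat R$ be the result of inserting these polynomials in $R\in\{R_1,\dots,R_{25},wp\}$. As $R$ has no constant term, $\hat R=\sum_g\lambda_g(R)V_g$ modulo $\mathcal I$. Therefore $\hat R=E_1L_R(U^{12}_1)^*$ and $L_R=\hat RU^{12}_1+(\hat RU^{12}_1)^*$ modulo $\mathcal I$. We have shown that
\begin{equation}\label{inideal}
\hat R_1,\dots,\hat R_{25}\in\mathcal I,\qquad L_{wp}-\hat w\hat pU^{12}_1-(\hat w\hat pU^{12}_1)^*\in\mathcal I .
\end{equation}

Now take a model \eqref{model} over $\cA\in\cK$. We may assume that all effects are projections. Indeed, an effect $A$ is the upper left corner of the projection with rows $(A,\sqrt{A-A^2})$ and $(\sqrt{A-A^2},1-A)$, and we give one extra qubit to each party. Then $S=\sum_k\norm{(\Pi_k-\Pi_k')\psi}^2$, and for every affine form
\[
\norm{L\psi}^2+\norm{L'\psi}^2=2\langle LL'\rangle+\norm{(L-L')\psi}^2\le2\langle LL'\rangle+|L|^2S .
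\]
So $D_\theta\ge0$, and $\delta=\sqrt{D_\theta}$ bounds all the $\norm{(\Pi_k-\Pi'_k)\psi}$ and all the $\norm{L\psi}$ with $L\in\cL_\theta$.

In what follows, $C$ denotes constants which depend only on the polynomials involved, and not on the model or on $\theta\in[-1,1]$. For a polynomial $X$, let $X'$ be obtained by reversing its words and inserting Bob's projections. Then $\norm{(X-X')\psi}\le C\delta$, and we claim that
\begin{equation}\label{ideal}
\norm{X_1XX_2\psi}\le C(\norm{X\psi}+\delta),\qquad \norm{X^*\psi}\le C(\norm{X\psi}+\delta).
\end{equation}
For the first estimate, replace $X_2\psi$ by $X_2'\psi$. For the second, note that $\langle X^*\psi,X'^*\psi\rangle=\langle X'\psi,X\psi\rangle$, whence
\[
\norm{X^*\psi}^2\le C\delta\norm{X^*\psi}+(\norm{X\psi}+C\delta)\norm{X\psi}.
\]
It follows from \eqref{ideal} that $\norm{X\psi}\le C\delta$ for each $X\in\mathcal I$.

The operators $V_g$ and $V_g'$ are products of projections and symmetries. So $\hat a,\hat b$, the $\hat v$ and their primed versions are contractions, and $\hat a,\hat b,\hat a',\hat b'$ are selfadjoint. By \eqref{inideal}, Lemma \ref{sound} applies with $C\delta$ in place of $\delta$, and gives $\norm{\hat w\hat p\,\psi}\le C\delta$. By \eqref{inideal} and \eqref{ideal}, also $\norm{L_{wp}\psi}\le C\delta$, and then $\norm{L_{wp}'\psi}\le C\delta$. Thus $\langle L_{wp}L_{wp}'\rangle\le C^2D_\theta$. Only finitely many fixed polynomials were used, so $C$ is absolute. Any integer $\Lambda\ge C^2$ will do.
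\end{proof}

It remains to see that zeros of polynomials detect every violation. The point of the next lemma is that a strict trace inequality, however small its margin, can be replaced by an exact equation.

\begin{lem}\label{zeros}
Let $f,g_1,\dots,g_s$ be noncommutative *-polynomials with rational coefficients. Call a tuple $X$ in a tracial algebra a witness if $g_i(X)=0$ for all $i$ and $\re\tau(f(X))>0$. If a tracial algebra $\cM$ contains a witness, then there is $r\in\Ir\langle a,b\rangle$ such that:
\begin{enumerate}
\item $r$ has a zero in $M_d(q\cM)$, for some $d$ and some nonzero central projection $q$;
\item if $r$ has a zero in a tracial algebra $\cN$, then a nonzero corner of $\cN$ contains a witness.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be a witness and $h=f(X)+f(X)^*$. As $\tau(h)>0$, the center valued trace of $h$ is bounded below by a positive constant on some central projection $q\ne0$. We pass to $q\cM$. By Dixmier's approximation theorem, some average of finitely many unitary conjugates of $h$ is positive and invertible. Repeating the unitaries if necessary, we get $\sum_iv_ihv_i^*\ge1$. Hence the finite system of equations
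\begin{equation}\label{system}
g_i(X)=0,\qquad v_i^*v_i=1,\qquad \sum_iv_i\big(f(X)+f(X)^*\big)v_i^*=1+Z^*Z
\end{equation}
has a solution $(X,v,Z)$ in $q\cM$. Conversely, taking traces shows that in any solution of \eqref{system} in a tracial algebra, $X$ is a witness.

We reduce to two variables by the usual matrix trick. List the entries of our solution as $o_1,\dots,o_n$, let $d=n+2$, and put
\[
a=\sum_{j=1}^d\frac jd\,e_{jj},\qquad b=\gamma(b_0+b_0^*),\qquad b_0=\sum_{j=2}^de_{1j}+\sum_{l=1}^ne_{2,l+2}\otimes o_l,
\]
with a rational $\gamma>0$ so small that $\norm{b}\le1$. Choose rational polynomials $\kappa_j$ with $\kappa_j(a)=e_{jj}$, and consider the following polynomials in $a,b$:
\[
Y_1=e=\kappa_1(a),\qquad Y_j=\gamma^{-1}\kappa_j(a)\,b\,e\quad(j\ge2),\qquad O_l=\gamma^{-1}Y_2^*\,b\,Y_{l+2}.
\]
At our pair, $Y_j=e_{j1}$ and $O_l=e_{11}\otimes o_l$. Thus the polynomials
\[
e^2-e,\qquad 1-\sum_jY_jY_j^*,\qquad e\,g(O_1,\dots,O_n)\,e
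\]
vanish there, where $g=0$ runs through the equations \eqref{system}. Let $r$ be the sum of their hermitian squares, with denominators cleared. This proves 1.

At any zero of $r$ all these polynomials vanish. Then $e$ is a projection, and $e\ne0$ because $Y_j=Y_je$. The $O_l$ lie in $e\cN e$ and solve \eqref{system} in that corner. This proves 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\cK$ be the class of algebras which satisfy all members of $\cS$, and let $\theta$ be the parameter of a program adapted to $\cK$. By Proposition \ref{key}, the members of $\cK$ satisfy $I_\theta\le0$.

Suppose that $\cA$ violates some inequality $I\le0$ in $\cS$. We decrease the coefficients $I^{k,l}_{\alpha,\beta}$ slightly to make them rational. The new inequality is still violated by $\cA$ and satisfied by $\cK$. By Lemma \ref{reduction}, it is violated by a tracial algebra $\cM$ with $Q_\cM\subset Q_\cA$. After replacing $\cM$ by $M_d(\cM)$, formula \eqref{tracialform} says that $\cM$ contains a witness $(\xi,X,Y)$ for
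\begin{gather*}
f=\sum_{k,l,\alpha,\beta} I^{k,l}_{\alpha,\beta}\ \xi^*(X^k_\alpha)^*X^k_\alpha\,\xi\,(Y^l_\beta)^*Y^l_\beta,\\
\sum_\alpha(X^k_\alpha)^*X^k_\alpha=1,\qquad\sum_\beta(Y^l_\beta)^*Y^l_\beta=1 .
\end{gather*}
Conversely, any tracial algebra which contains such a witness violates $I\le0$.

Let $r$ be given by Lemma \ref{zeros}. If $\cK$ did not exclude $r$, Lemma \ref{limit} would give a tracial algebra $\cN$ which satisfies $I\le0$ and in which $r$ has a zero. A corner of $\cN$ would then contain a witness, contradicting Lemma \ref{transfer}. So $\cK$ excludes $r$. Since $r$ has a zero in some $M_d(q\cM)$, that algebra violates $I_\theta\le0$ by Proposition \ref{key}. As $Q_{M_d(q\cM)}\subset Q_\cM\subset Q_\cA$, so does $\cA$.
\end{proof}

For Theorem \ref{QWEP} we use a different witness.

\begin{lem}\label{nonemb}
If a tracial algebra $\cM$ is not embeddable, then a polynomial excluded by $\{\Cx\}$ has a zero in $M_d(q\cM)$, for some $d$ and some nonzero central projection $q$.
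\end{lem}

\begin{proof}
Choose unitaries $u_1,\dots,u_n\in\cM$ which generate a non-embeddable algebra, and let $\varphi$ be the corresponding trace on $\FF_n$. The traces on $\FF_n$ which generate embeddable algebras form a compact convex set $\mathcal T$, invariant under complex conjugation. The trace $\re\varphi=\frac12(\varphi+\bar\varphi)$ is not in $\mathcal T$. Otherwise the algebra of $\varphi$, being a direct summand of that of $\re\varphi$, would be embeddable by (K1) and (K2). By the Hahn--Banach theorem there is a rational linear combination $f$ of group elements with
\[
\re\varphi(f)>0\ge\re\chi(f)\qquad(\chi\in\mathcal T).
\]
Apply Lemma \ref{zeros} to $f$ and the unitarity relations. Corners of embeddable algebras are embeddable, so the resulting $r$ has no zero in any embeddable algebra. By the last assertion of Lemma \ref{limit}, $\{\Cx\}$ excludes $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{QWEP}]
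By Lemma \ref{reduction}, we may assume that $\cA=\cM$ is tracial.

$1\Rightarrow2$. A behavior \eqref{tracialform} lies in $Q_\cN$ for a subalgebra $\cN$ generated by finitely many selfadjoint contractions. By (K2), their moments are limits of moments of selfadjoint contractive matrices. Apply Lemma \ref{limit} to these matrices, their transposes and the maximally entangled vectors. We get $Q_\cN\subset Q_\Cx$.

$2\Rightarrow3$ is the first part of Proposition \ref{key} for $\cK=\{\Cx\}$.

$3\Rightarrow1$ follows from (K2), Lemma \ref{nonemb}, the second part of Proposition \ref{key}, and the inclusion $Q_{M_d(q\cM)}\subset Q_\cM$.
\end{proof}

If one is only interested in traces, the projections are not needed, and the inequality can be written out in full.

\begin{cor}\label{trace}
Let $R_1,\dots,R_{25}$ be given by (R1)--(R8) with $\theta=\theta_*$. A tracial algebra $\cM$ is embeddable if and only if
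\[
\norm{wp}_2^2\ \le\ 2\cdot10^6\sum_{j=1}^{25}\norm{R_j}_2^2
\]
holds for all $d$ and all assignments of contractions in $M_d(\cM)$ with $a,b$ selfadjoint. For a McDuff factor it is enough to take $d=1$.
\end{cor}

\begin{proof}
For matrices the inequality follows from Lemma \ref{sound}, with $\psi$ the trace vector and $v'$ the right multiplication by $v$. It passes to $R^\omega$. If $\cM$ is not embeddable, Lemmas \ref{nonemb} and \ref{complete} give an assignment in some $M_d(q\cM)\subset M_d(\cM)$ with $wp\ne0$ and all $R_j=0$. A McDuff factor is isomorphic to its matrix amplifications.
\end{proof}

We will end by showing that the parameter is as simple as it can be. The lower bound follows the argument of \cite{GH}, and it is the only proof in this paper which uses MIP$^*$=RE.

\begin{prop}\label{halting}
The number $\theta_*$ can be chosen computable from the halting problem. Conversely, if a Bell inequality of any size is satisfied exactly by the QWEP algebras, then the halting problem is computable from its coefficients.
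\end{prop}

\begin{proof}
For $\cK=\{\Cx\}$, compressing $a',b'$ to the support of $\eta$ on Bob's side does not increase the right hand side of \eqref{excl}. So a failure of \eqref{excl} is always shown by finite matrices with Gaussian rational entries. Hence the halting problem decides, for each $r$ and each integer $C$, whether $r$ is excluded with constant $C$. This is all that the construction of an adapted program requires.

For the converse, we use \cite{MIP} in the form stated in \cite[Section 3]{GH}. From a Turing machine one can compute a synchronous game whose value over embeddable traces is $1$ if the machine halts, and at most $1/2$ otherwise. Here the traces $\chi$ are on a free product $\Gamma$ of finite cyclic groups, and the winning probability is $\chi(h)$ for a computable $h\in\Cx[\Gamma]$.

Let $I\le0$ be the given inequality. Enumerate all $d$ and all $\xi$, $X^k_\alpha$, $Y^l_\beta$ in $M_d(\mathbb Q[i][\Gamma])$, $\alpha,\beta\ge2$, such that the columns $(X^k_\alpha)_\alpha$ and $(Y^l_\beta)_\beta$ have norm less than $1$ over $C^*(\Gamma)$. This is possible since the universal norm is computable from above \cite{FNT}. Put $A^k_\alpha=(X^k_\alpha)^*X^k_\alpha$ and $A^k_1=1-\sum_{\alpha\ge2}A^k_\alpha$, and define $B^l_\beta$ in the same way. We obtain a list of elements
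\[
f=(\tr\otimes\,\mathrm{id})\Big(\sum I^{k,l}_{\alpha,\beta}\ \xi^*A^k_\alpha\,\xi\,B^l_\beta\Big)\in\Cx[\Gamma],
\]
computable from $I$. By \eqref{tracialform}, Kaplansky's theorem and (K2), a trace $\chi$ is embeddable if and only if $\chi(f)\le0$ for all these $f$.

Thus the machine runs forever if and only if no function $\chi$ from $\Gamma$ to the closed unit disc is normalized, positive definite and conjugation invariant, with $\chi(h)\ge3/4$ and all $\chi(f)\le0$. These are closed conditions on a compact set, and they are enumerable from $I$. If they are inconsistent, this is detected by finitely many of them at a finite precision. So both the halting set and its complement are enumerable from $I$.
\end{proof}

\begin{remark}[size of the violation]
The maximum of $I_{\theta_*}$ on $\overline Q$ is exactly $0$. It is attained on two qutrits, by applying the construction in Proposition \ref{key} to the zero solution in $\Cx$. Every non-QWEP algebra exceeds this bound, but not by a uniform amount. Otherwise a nearby inequality with rational coefficients would also characterize QWEP, against Proposition \ref{halting}. For the same reason, every computable Bell inequality valid on $\overline Q$, such as those of \cite{MIP,GYZ}, is satisfied by some counterexample to the QWEP conjecture.
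\end{remark}

\section{Summary}

For each individual algebra, the QWEP property and Tsirelson's problem in all sizes reduce to one inequality in one finite Bell experiment, and for tracial algebras so does Connes embeddability. The same experiment, evaluated with another value of one real coefficient, decides the validity of any other prescribed family of Bell inequalities on an algebra. We have not tried to minimize the number of settings. Our argument uses that Bob has access to the whole commutant of Alice's algebra, and we do not know whether one inequality suffices for arbitrary commuting pairs.

\end{document}
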